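\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dens}{\mathfrak{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\allowdisplaybreaks

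\title[The optimal density of full-horseshoes]{The optimal density of full-horseshoes for Lagrangian flows advected by stochastic 2D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Zhang showed that the Lagrangian flow of the stochastic 2D Navier-Stokes equations realizes all itineraries through two given balls along a set of times of positive density. We prove that, for balls of radius $r\to0$, the largest such density is asymptotic to $\lambda/(2\log(1/r))$, where $\lambda$ is the Lyapunov exponent. This holds uniformly in the centres and for any $r^{-o(1)}$ balls. It can fail for $r^{-\beta}$ balls, for every $\beta>0$. A single set of times with density of order $1/\log(1/r)$ serves all balls of radius $r$ at once. The results also cover noise acting on only four Fourier modes.
\end{abstract}
\maketitle

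\section{Introduction}

Particles carried by a randomly stirred fluid move chaotically. For the stochastic 2D Navier-Stokes equations, Bedrossian, Blumenthal and Punshon-Smith proved that the Lagrangian flow has a positive Lyapunov exponent \cite{BBP1} and mixes exponentially fast \cite{BBP2}, for noise that acts on all high modes. Cooperman and Rowan \cite{CR} obtained both facts with finitely many forced modes.

A geometric way to describe chaos is to exhibit a horseshoe. In the random setting, Huang and Lu \cite{HL} derived weak horseshoes from positive entropy, and Huang and Zhang introduced full-horseshoes in \cite{HZ1}. In \cite[Theorem 1.2]{HZ} they showed that the Lagrangian flow has a full-horseshoe on any two disjoint closed balls: almost surely, there is a set of times of positive density along which every itinerary through the two balls is followed by some particle. Their argument goes through entropy and gives no estimate of the density. In this paper we determine the best possible density for small balls.

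\subsection{The random Lagrangian flow}
Let $\T=\R^2/(2\pi\Z)^2$, with normalized volume $\vol$. Write $\|u\|_\alpha=\|(-\Delta)^{\alpha/2}u\|_{L^2}$. Fix $s\geq4$ and $\nu>0$, and let $\HH$ be the space of divergence-free vector fields of mean zero in $H^s(\T;\R^2)$. The velocity solves
\begin{equation}\label{NS}
\mathrm{d}u_t=\big(\nu\Delta u_t-\cB(u_t,u_t)\big)\dd t+\mathrm{d}W_t,\qquad W_t=\sum_{k\in\Z^2\setminus\{0\}}q_ke_kW^k_t .
\end{equation}
Here $\cB(u,u')$ is the Leray projection of $(u\cdot\nabla)u'$, the $W^k$ are independent Brownian motions on a Wiener space $(\Omega,\mathbb{P})$, and $q_k\geq0$. Up to sign and order, $e_k$ and $e_{-k}$ are the fields $|k|^{-1}k^\perp\sin(k\cdot x)$ and $|k|^{-1}k^\perp\cos(k\cdot x)$. The Lagrangian flow $\varphi_t=\varphi_t(\omega,u)$, for the initial velocity $u_0=u$, is given by
$$\frac{\mathrm{d}}{\mathrm{d}t}\varphi_t(x)=u_t(\varphi_t(x)),\qquad\varphi_0(x)=x .$$
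It consists of area-preserving $C^2$ diffeomorphisms. A diffeomorphism $f$ acts on $\X=\T\times\R P^1$ by $f_*(x,v)=(f(x),Df(x)v)$. The Markov process $(u_t,(\varphi_t)_*(x,v))$ on $\HH\times\X$ is called the \emph{projective process}. We assume the following throughout.
\begin{enumerate}
\item[(A1)] $\sum_k|k|^{2s}q_k^2<\infty$, and there are linearly independent $k^1,k^2\in\Z^2$ with $q_{\pm k^1}>0$ and $q_{\pm k^2}>0$.
\item[(A2)] The projective process has a unique stationary measure $\pi$. Its marginal $\mu$ on $\HH$ is ergodic for the chain $(u_n)_{n\in\Z_+}$. The Lyapunov exponent $\lambda=\lim_{t\to\infty} t^{-1}\log\|D\varphi_t(x)\|$ is positive.
\end{enumerate}
These assumptions are known to hold, for every $\nu>0$, in two cases.
\begin{enumerate}
\item[(N1)] The forcing of \cite{BBP1}, which is the setting adopted in \cite{HZ}. The lowest modes are forced,\footnote{The low-mode condition reads $|k|_\infty=1$ in the arXiv version of \cite{BBP1} and is quoted with $|k|=1$ in \cite{HZ}. Like \cite{HZ}, we take the ergodic input from \cite{BBP1}. Our own arguments use no forced modes other than those in (A1).} and $q_k\approx|k|^{-\alpha}$ for all large $k$, with $\alpha\in(s+1,s+2)$. See \cite{BBP1}, and \cite[Lemma 4.2]{HZ} for the chain $(u_n)$.
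\item[(N2)] $s=5$, and $\{k:q_k>0\}$ is finite, symmetric, generates $\Z^2$ and contains two vectors of different lengths. An example is $\{\pm(1,0),\pm(1,1)\}$. See \cite{CR}, and \cite{HM} for the chain $(u_n)$.
\end{enumerate}
We write $\PP=\mathbb{P}\times\mu$, with expectation $\EE$. For a fixed initial velocity $u$ we write $\mathbb{P}_u$ and $\mathbb{E}_u$.

\subsection{Main result and discussion}
\begin{definition}
Let $\U$ be a non-empty family of closed balls of $\T$. A set $J\subset\Z_+$ is a \emph{hitting set} of $\U$ at $(\omega,u)$ if, for every choice of balls $(U_j)_{j\in J}\in\U^J$, there is $x\in\T$ with $\varphi_j(\omega,u)x\in U_j$ for all $j\in J$.
\end{definition}

A full-horseshoe on $\U$ is a hitting set of positive density. There is always a best density.

\begin{proposition}\label{p:dens}
There is a constant $\dens(\U)\in[0,1]$ such that, $\PP$-almost surely, every hitting set of $\U$ has upper density at most $\dens(\U)$, and some hitting set $J$ satisfies
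$$\lim_{n\to\infty}\frac{|J\cap\{0,\dots,n-1\}|}{n}=\dens(\U).$$
\end{proposition}

In this notation, the theorem of \cite{HZ} says that $\dens(\{U_1,U_2\})>0$ in case (N1). Our main result is the following.

\begin{thm}\label{main}
Assume \textup{(A1)} and \textup{(A2)}. There is $c_*>0$, and for each $\eps>0$ there is $C_\eps$, such that the following holds for every finite family $\U$ of closed balls with smallest radius $r\in(0,1]$.
\begin{enumerate}[\upshape(a)]
\item We have $\dens(\U)>0$ and
$$\Big(\frac2\lambda-\eps\Big)\log\frac1r-C_\eps\ \leq\ \frac1{\dens(\U)}\ \leq\ \Big(\frac2\lambda+\eps\Big)\log\frac1r+C_\eps\log(2|\U|).$$
\item If all the balls have radius $r$ and their centres are $\delta$-dense in $\T$, where $r\leq\delta\leq1$, then
$$\frac1{\dens(\U)}\ \geq\ \Big(\frac2\lambda-\eps\Big)\log\frac1r+c_*\log\frac1\delta-C_\eps .$$
\end{enumerate}
\end{thm}

Applied to a grid, part (b) shows that the term $\log|\U|$ in (a) is necessary.

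\begin{corollary}\label{cor}
Assume \textup{(A1)} and \textup{(A2)}.
\begin{enumerate}[\upshape(i)]
\item If $\U_r$ has smallest radius $r$ and $\log|\U_r|=o(\log(1/r))$, then
$$\lim_{r\to0}\ \dens(\U_r)\log\frac1r=\frac\lambda2 .$$
In particular, this holds for two balls with arbitrary centres.
\item For every $\beta>0$ there are families $\U_r$ of at most $r^{-\beta}$ disjoint balls of radius $r$ with $\limsup_{r\to0}\dens(\U_r)\log(1/r)<\lambda/2$.
\item The family $\mathcal A_r$ of all closed balls of radius $r$ satisfies
$$0<\liminf_{r\to0}\ \dens(\mathcal A_r)\log\frac1r\leq\limsup_{r\to0}\ \dens(\mathcal A_r)\log\frac1r<\frac\lambda2 .$$
\end{enumerate}
\end{corollary}

\begin{rem}
For a single ball $U$, the number $\dens(\{U\})$ is the highest frequency with which any particle visits $U$ at integer times. So (i) says that, to leading order, a free choice among $r^{-o(1)}$ balls at each visit costs nothing. In (iii) we obtain the exact order, but we do not determine the constant.
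\end{rem}

The constant $2/\lambda$ has a deterministic precedent. Saussol, Troubetzkoy and Vaienti \cite{STV} showed, for surface diffeomorphisms with a non-uniform specification property, that the first return time of a small ball about a typical point is asymptotic to $(1/\lambda_u-1/\lambda_s)\log(1/r)$. Here the centres are prescribed and infinitely many transitions must be concatenated. Moreover, a set of density $1/\log(1/r)$ could consist of exceptional times only, so the upper bound on the density needs quantitative estimates.

Lamb, Tenaglia and Turaev \cite{LTT1,LTT2} built random horseshoes for non-uniformly expanding maps by combining large deviations, hyperbolic times and a covering event of positive probability. Our construction follows this outline. The contracting direction creates a new difficulty, because the trajectory that \emph{ends} at the centre of a ball is not adapted to the noise. We compare it with a trajectory whose starting point is uniformly distributed, and we reach it by means of two strong shears. The proof uses no entropy, no Pesin theory and no mixing estimate for $\varphi_t$, and it is independent of the main theorem of \cite{HZ}.

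The paper is organized as follows. Section \ref{s:prob} proves Proposition \ref{p:dens} and the probabilistic estimates. Section \ref{s:rect} shows that small rectangles about two given points are joined by the flow with high probability. Section \ref{s:proof} proves Theorem \ref{main} and Corollary \ref{cor}.

\section{Hitting density, moments and large deviations}\label{s:prob}

Let $\F_t$ be generated by $u_0$ and the noise up to time $t$. Put $\varphi_{i,j}=\varphi_j\circ\varphi_i^{-1}$, and let $B(p,r)$ denote a closed ball. Positive constants $c,C$ may depend on the equation and on parameters fixed in a statement. They never depend on points, times or radii. For the pathwise well-posedness of \eqref{NS} and the continuous dependence of its solutions, see \cite{KS}.

\subsection{The maximal density}
Hitting sets are the independence sets of \cite{KL}. Proposition \ref{p:dens} is a random version of a fact that is familiar in that theory; see also \cite{GW}.

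\begin{proof}[Proof of Proposition \ref{p:dens}]
By (A2), the map $\Theta(\omega,u)=(\omega(1+\cdot)-\omega(1),u_1)$ is ergodic for $\PP$; see \cite[Chapter I]{Ki}. By compactness, a set is hitting if and only if all its finite subsets are. For a finite set $F$, being hitting is a closed condition on $(\varphi_j)_{j\in F}$ in the uniform topology, so it is an event. If $J$ is hitting at $(\omega,u)$, then $\mathsf sJ=(J-1)\cap\Z_+$ is hitting at $\Theta(\omega,u)$.

Let $J_n$ be the lexicographically first hitting subset of $[0,n)$ of maximal size. Then $|J_{n+m}|\leq|J_n|+|J_m|\circ\Theta^n$. By Kingman's theorem, $|J_n|/n$ converges almost surely to
\begin{equation}\label{e:dens}
\dens(\U):=\lim_{n\to\infty}\EE|J_n|/n .
\end{equation}
This proves the first assertion.

Let $Q_n$ be the average over $0\leq i<n$ of the laws of $(\Theta^i(\omega,u),\mathsf s^iJ_n)$ on $(\Omega\times\HH)\times\{0,1\}^{\Z_+}$. For a cylinder $\Gamma$, the measure $Q_n(\cdot\times\Gamma)$ has a density with values in $[0,1]$ with respect to $\PP$. By weak compactness in $L^2(\PP)$ and a diagonal argument, a subsequence converges on all sets $A\times\Gamma$ to a probability measure $Q$ with first marginal $\PP$. This measure is $(\Theta\times\mathsf s)$-invariant, and $Q(0\in J)=\dens(\U)$. It vanishes on $\{F\text{ is not hitting}\}\times\{J\supset F\}$ for each finite $F$, so $J$ is $Q$-almost surely hitting. By Birkhoff's theorem, $J$ has a density, whose mean is $\dens(\U)$. This density is at most $\dens(\U)$, so it equals $\dens(\U)$ almost surely.
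\end{proof}

\subsection{Moment bounds}
Let $z^j_t=\int_j^te^{\nu(t-t')\Delta}\dd W_{t'}$. By (A1), this Gaussian process is continuous in $H^{s+1/2}$. Put
\begin{gather*}
G_j=1+\int_j^{j+1}\|u_t\|_2^2\dd t+\sup_{[j,j+1]}\|z^j_t\|_{s+1/2},\\
M_j=C_1\Big(1+\sup_{[j,j+1]}\|u_t\|_s\Big)\exp\Big(3\int_j^{j+1}\|\nabla u_t\|_{L^\infty}\dd t\Big),\qquad m_j=\log M_j .
\end{gather*}
By Sobolev embedding and Gr\"onwall's inequality, we can fix $C_1\geq2$ so that $M_j$ bounds $\sup_{[j,j+1]}\|u_t\|_{C^1}$ and the first and second derivatives of $\varphi_{j,j+1}^{\pm1}$.

\begin{lemma}\label{l:path}
Pathwise,
\begin{gather*}
\|u_{j+1}\|_1+\log(1+\|u_{j+1}\|_{s+1/2})\leq CG_j,\\
m_j\leq C\big(\|u_j\|_1+\log(1+\|u_j\|_s)+G_j\big).
\end{gather*}
\end{lemma}

\begin{proof}
Take $j=0$ and $\tilde u=u-z^0$. For $2\leq\alpha\leq s+\frac12$ we have $\|\cB(u,u)\|_{\alpha-1}\leq C\|u\|_2\|u\|_\alpha$. Hence
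$$\frac{\mathrm d}{\mathrm dt}\|\tilde u\|_\alpha^2+\nu\|\tilde u\|_{\alpha+1}^2\leq C\|u\|_2^2\big(\|\tilde u\|_\alpha^2+\|z^0\|_\alpha^2\big),$$
and for $0\leq t_0<1$,
\begin{equation}\label{e:gron}
\sup_{[t_0,1]}\|\tilde u\|_\alpha^2+\int_{t_0}^1\|\tilde u\|_{\alpha+1}^2\dd t\leq(1+\|\tilde u_{t_0}\|_\alpha^2)e^{CG_0}.
\end{equation}
There is $t_0\leq\frac12$ with $\|\tilde u_{t_0}\|_2\leq CG_0$. By \eqref{e:gron} there is $t_1\in[\frac12,\frac34]$ with $\|\tilde u_{t_1}\|_3\leq e^{CG_0}$. Finitely many such steps give $\|u_1\|_{s+1/2}\leq e^{CG_0}$. Since $\int_0^1\|\cB(u,u)\|_1\dd t\leq CG_0$, Duhamel's formula from time $t_0$ gives $\|u_1\|_1\leq CG_0$.

The heat semigroup maps $H^1$ to $H^{5/2}\subset C^1$ with norm $O(t^{-3/4})$. So Duhamel's formula from time $0$ gives $\int_0^1\|\nabla u_t\|_{L^\infty}\dd t\leq C(\|u_0\|_1+G_0)$. Together with \eqref{e:gron} for $\alpha=s$ and $t_0=0$, this bounds $m_0$.
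\end{proof}

\begin{lemma}\label{l:mom}
There are $c_0,\eta_0>0$ and $\rho\in(0,1)$ such that the function
$$V(u)=\|u\|_1^2+c_0\log(1+\|u\|_{s+1/2})\in[0,\infty]$$
satisfies, for $u\in\HH$, $0<\eta\leq\eta_0$, real $t\geq1$ and integer $n\geq1$,
\begin{align}
\mathbb{E}_u\,e^{\eta V(u_t)}&\leq\exp\big(\eta(\rho^t\|u\|_1^2+C)\big),\label{e:V}\\
\mathbb{E}_u\exp\Big(\eta\sum_{j<n}m_j\Big)&\leq\exp\big(C\eta(V(u)+n)\big).\label{e:m}
\end{align}
Moreover $\int e^{\eta_0V}\dd\mu<\infty$, and the sets $\{V\leq R\}$ are compact in $\HH$.
\end{lemma}

\begin{proof}
Let $Y_t=\|u_t\|_1^2$. It\^o's formula gives $\mathrm dY=(-2\nu\|u\|_2^2+\bar q)\dd t+\mathrm d\mathcal M$, where $\bar q$ is a constant and $\mathcal M$ is a local martingale with $\mathrm d\langle\mathcal M\rangle\leq C\|u\|_2^2\dd t$. Also $Y\leq\|u\|_2^2$. Use the exponential supermartingales of $\eta\mathcal M$ and of $\eta\int e^{\nu(t'-t)}\dd\mathcal M_{t'}$. For small $\eta$ they give
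$$\mathbb{E}_u\exp\Big(\eta\nu\int_0^n\|u_t\|_2^2\dd t\Big)\leq e^{\eta(Y_0+\bar qn)},\qquad\mathbb{E}_u\,e^{\eta Y_t}\leq e^{\eta(e^{-\nu t}Y_0+\bar q/\nu)} .$$
By the Cauchy--Schwarz inequality, two bounds of the form $\mathbb{E}e^{\eta X}\leq e^{\eta A}$ can be added, at the price of halving the range of $\eta$. The processes $z^j|_{[j,j+1]}$ are independent and have the same law. So Fernique's theorem and Jensen's inequality yield
$$\mathbb{E}_u\exp\Big(\eta\sum_{j<n}G_j\Big)\leq e^{C\eta(Y_0+n)} .$$
By Lemma \ref{l:path}, $V(u_1)\leq Y_1+c_0CG_0$. This gives \eqref{e:V} for $t=1$ with $\rho=e^{-\nu}+c_0C$, which is less than $1$ for small $c_0$. The Markov property at time $t-1$ then gives \eqref{e:V} for $t\geq1$. Lemma \ref{l:path} also gives $\sum_{j<n}m_j\leq C(V(u)+\sum_{j<n}G_j)$, and \eqref{e:m} follows.

By stationarity and \eqref{e:V},
$$\int\min\{e^{\eta_0V},R\}\dd\mu\leq\int\min\{e^{\eta_0(\rho^t\|u\|_1^2+C)},R\}\dd\mu .$$
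Let $t\to\infty$ and then $R\to\infty$. The last assertion is Rellich's theorem.
\end{proof}

\subsection{Large deviations along a trajectory}
We \emph{label} a trajectory by its position $y$ at time $0$. Thus the trajectory through $q$ at time $t$ has the $\F_t$-measurable label $\varphi_t^{-1}(q)$. With $\mathbf e=(1,0)$, put
$$y_j=\varphi_j(y),\qquad\hat y_j=(\varphi_j)_*(y,\mathbf e)\in\X,\qquad S_j=\log|D\varphi_j(y)\mathbf e| .$$
For integers $i\leq j$, the \emph{defect} of the trajectory on $[i,j]$ is
$$Z^y(i,j)=\max_{i\leq l\leq l'\leq j}|S_{l'}-S_l-\lambda(l'-l)|+\max_{i\leq l<j}m_l+\max_{i\leq l\leq j}V(u_l),$$
where an empty maximum is $0$. The defect increases with the interval, and $Z^y(i,j)\leq Z^y(i,l)+Z^y(l,j)$. For every $y$,
\begin{equation}\label{e:last}
Z^y(j-1,j)\leq Z_j^*:=\lambda+2m_{j-1}+V(u_{j-1})+V(u_j),
\end{equation}
and $\PP(Z_j^*>K)\leq Ce^{-cK}$ by Lemma \ref{l:mom}.

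\begin{proposition}\label{p:LD}
Let $\eta_1=\eta_0/2$. For each $\eps>0$ there are $a,C>0$ such that, for $i<j$ and every $\F_i$-measurable label $y$,
$$\EE\big[\exp\big(aZ^y(i,j)+\eta_1V(u_j)\big)\,\big|\,\F_i\big]\leq C\exp\big(a\eps(j-i)+\eta_1V(u_i)\big).$$
\end{proposition}

The passage from means to exponential moments in the proof is standard; compare the drift condition in \cite{CR}.

\begin{proof}
By the Markov property, we may take $i=0$ and start the projective process from any deterministic state $(u,x,v)$ with $V(u)<\infty$. Let $\Psi(u,x,v)=\langle v,\nabla u(x)v\rangle$ for unit $v$. The Furstenberg--Khasminskii formula and the uniqueness of $\pi$ give $\int\Psi\dd\pi=\lambda$. Put
$$X_n=\log|D\varphi_n(x)v|-\lambda n=\int_0^n(\Psi-\lambda)\dd t .$$
By \eqref{e:m}, there is $C_2$ such that for small $\eta$,
\begin{equation}\label{e:crude}
\mathbb{E}_u\,e^{\eta|X_n|}\leq e^{\eta C_2(V(u)+n)},\qquad\mathbb{E}_u|X_n|\leq C_2(V(u)+n).
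\end{equation}
Let $b=(C_2+1)/(1-\rho)$ and $\bar R_n=C_2n+bC$, with $C$ from \eqref{e:V}.

\emph{Step 1: $|\mathbb{E}_uX_n|\leq C_2V(u)+o(n)$, uniformly over states with $V(u)\leq\bar R_n$.}
Take any sequence of such states. Let $n'=\lceil\sqrt n\rceil$, and let $\pi_n$ be the average of the laws of the process over $t\in[n',n]$. Since $\rho^{n'}\bar R_n$ is bounded, \eqref{e:V} shows that $(\pi_n)$ is tight. The process is Feller, so every limit point is stationary. Hence $\pi_n\to\pi$.

For $j\geq n'$, the variables $m_j$ have a uniformly bounded exponential moment, and
$$\mathbb{E}_u\int_j^{j+1}|\Psi|1_{\{|\Psi|>K\}}\dd t\leq\mathbb{E}_u[m_j;\,M_j>K].$$
So $\Psi$ is uniformly integrable for $(\pi_n)$, and $\mathbb{E}_u(X_n-X_{n'})=o(n)$. Now apply \eqref{e:crude} to $X_{n'}$.

\emph{Step 2: one block.} For either sign, let $Y=\pm X_n-\eps n+bV(u_n)-bV(u)$. By Step 1 and \eqref{e:V}, we can fix $n=n_0$ so that $\mathbb{E}_uY\leq-1$ whenever $V(u)\leq\bar R_{n_0}$. On these states $|Y|$ has a uniformly bounded exponential moment. Thus $\mathbb{E}_ue^{aY}\leq1-a+Ca^2\leq1$ for small $a$. On the other states, \eqref{e:V} and \eqref{e:crude} give $\mathbb{E}_ue^{aY}\leq e^{a(\bar R_{n_0}-V(u))}\leq1$ for small $a$.

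\emph{Step 3: iteration.} Apply Step 2 to successive blocks of length $n_0$, and \eqref{e:crude} to the last incomplete block. Since $C_2\leq b$, we get, for all $n$ and all small $a$,
$$\mathbb{E}_u\,e^{\pm aX_n}\leq Ce^{a\eps n+abV(u)} .$$
The defect on $[0,n]$ is at most $2\max_{l\leq n}|X_l|+\max_{l<n}m_l+\max_{l\leq n}V(u_l)$. Bound this sum by three times its largest term, and the exponential of each maximum by a sum. Lemma \ref{l:mom} then gives
$$\mathbb{E}_u\,e^{aZ(0,n)}\leq C(n+1)e^{6a\eps n+C_3aV(u)},$$
with $C_3$ independent of $a$. By the Cauchy--Schwarz inequality and \eqref{e:V},
$$\mathbb{E}_u\,e^{aZ(0,n)+\eta_1V(u_n)}\leq C(n+1)e^{6a\eps n+(C_3a+\eta_1\rho)V(u)} .$$
Choose $a$ with $C_3a\leq\eta_1(1-\rho)$. This proves the assertion with $7\eps$ in place of $\eps$.
\end{proof}

\subsection{Trajectories with a prescribed endpoint}
The next lemma transfers estimates from a uniformly distributed label to the label $\varphi_t^{-1}(q)$.

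\begin{lemma}\label{l:transfer}
There are $c,C>0$ with the following property. Let $t\geq1$ be an integer and $q\in\T$. Let $E\subset\T$ be a random set whose graph is measurable for the product of $\F_{t-1}$ and the Borel $\sigma$-algebra. Then
$$\PP\big(\varphi_t^{-1}(q)\in E\big)\leq C\big(\EE\vol(E)\big)^c .$$
\end{lemma}

\begin{proof}
Let $R\geq1$ and $\tau=c_1^2R^{-2}$, where $c_1$ is a small constant. The set $E'=\varphi_{t-\tau}(E)$ has the same volume as $E$. We condition on $\F_{t-\tau}$ and parametrize $[t-\tau,t]$ by $t'\in[0,\tau]$.

The field $h_i(x)=(k^i)^\perp\cos(k^i\cdot(x-q))$ lies in the span of $e_{\pm k^i}$. By (A1) and the Brownian bridge decomposition, the noise increment on this interval can be written as
$$\widetilde W_{t'}+\frac{t'}\tau(\xi_1h_1+\xi_2h_2).$$
Here $\widetilde W,\xi_1,\xi_2$ are independent, and each $\xi_i$ is Gaussian with variance at least $c\tau$. We condition on $\widetilde W$ as well. For $\xi\in\R^2$, let $u^\xi$ be the resulting velocity, and let $X^\xi$ be the particle path with $X^\xi_\tau=q$. Put $\mathcal G=\{\xi:\sup_{[0,\tau]}\|u^\xi\|_s\leq R\}$.

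Take $\xi,\xi'\in\mathcal G$. Put $d=|\xi-\xi'|$, $h=\sum_i(\xi_i-\xi_i')h_i$ and $w=u^\xi-u^{\xi'}-(t'/\tau)h$. Then $w_0=0$ and
$$\partial_{t'}w=\nu\Delta w+(t'/\tau)\nu\Delta h-\cB(u^\xi,u^\xi-u^{\xi'})-\cB(u^\xi-u^{\xi'},u^{\xi'}).$$
Since $\|\cB(u,u')\|_1\leq C\|u\|_2\|u'\|_2$, Duhamel's formula gives
$$\sup\|w\|_2\leq C\sqrt\tau R\,(\sup\|w\|_2+d).$$
Thus $\sup\|w\|_{L^\infty}\leq Cc_1d$ if $c_1$ is small. Both particle paths stay within distance $CR\tau\leq Cc_1$ of $q$. Therefore
$$\frac{\mathrm d}{\mathrm dt'}(X^\xi-X^{\xi'})=\frac{t'}\tau h(q)+O\big(R|X^\xi-X^{\xi'}|+c_1d\big).$$
Gr\"onwall's inequality gives $\sup|X^\xi-X^{\xi'}|\leq C\tau d$, and then
$$X^\xi_0-X_0^{\xi'}=-\tfrac\tau2h(q)+O(c_1\tau d).$$
As $k^1,k^2$ are linearly independent, $|h(q)|\geq cd$. So $|X^\xi_0-X^{\xi'}_0|\geq c\tau d$ for small $c_1$.

It follows that $\{\xi\in\mathcal G:X_0^\xi\in E'\}$ has Lebesgue measure at most $C\tau^{-2}\vol(E)$. The density of $\xi$ is at most $C/\tau$. Hence, for some $\eta>0$,
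$$\PP\big(\varphi_t^{-1}(q)\in E\big)\leq C\tau^{-3}\,\EE\vol(E)+\PP(M_{t-1}>R)\leq CR^6\,\EE\vol(E)+CR^{-\eta}.$$
Take $R=(\EE\vol(E))^{-1/7}$, or let $R\to\infty$ if $\EE\vol(E)=0$.
\end{proof}

\begin{corollary}\label{c:tail}
For each $\gamma>0$ there are $c,C>0$ with the following property. Let $0\leq i\leq j$ and $K\geq0$. Suppose that $y$ is $\F_i$-measurable, or that $y=\varphi_j^{-1}(q)$ for some $q\in\T$. Then
$$\PP\big(Z^y(i,j)>K+\gamma(j-i)\big)\leq Ce^{-c(K+j-i)} .$$
\end{corollary}

\begin{proof}
For $i=j$, use Lemma \ref{l:mom}. For $i<j$, the first case follows from Proposition \ref{p:LD} with $\eps=\gamma/2$. In the second case, apply Lemma \ref{l:transfer} to
$$E=\{y':Z^{y'}(i,j-1)>(K+\gamma(j-i))/2\}.$$
The first case and Fubini's theorem bound $\EE\vol(E)$. The last step of the trajectory is controlled by \eqref{e:last}.
\end{proof}

\section{Rectangles are joined by the flow}\label{s:rect}

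For $\xi=(x,v)\in\X$, with $v$ represented by a unit vector, and $0<w\leq\ell\leq2$, let
$$R(\xi;\ell,w)=\{x+\alpha v+\alpha'v^\perp:|\alpha|\leq\ell,\ |\alpha'|\leq w\}.$$
Its \emph{ends} are the sides $\alpha=\pm\ell$. A path \emph{crosses} a rectangle if it lies in the rectangle and joins the two ends. We write $f:R\Rightarrow R'$ if every path crossing $R$ has a subpath whose image under $f$ crosses $R'$. This is the stretching along paths of Papini and Zanolin \cite{PZ}; see also \cite{KY}. The relation is preserved under composition. All computations below are made with lifts to $\R^2$.

Throughout this section we fix $\theta\in(0,\frac14]$ and put
$$\Lambda=(1-\theta)\lambda,\qquad R_A(\xi)=R\big(\xi;e^{-A},e^{-(1+\theta)A}\big).$$

\subsection{Following one trajectory}

\begin{lemma}\label{l:step}
Let $0<\gamma\leq1$, and let $f$ be an area-preserving diffeomorphism with $\|Df\|,\|D^2f\|\leq M$. Let $\xi=(x,v)$ and $\chi=|Df(x)v|$. If
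$$\frac{M^2w}\ell\leq\frac\gamma4,\qquad\frac{M^2\ell^2}w\leq\frac\gamma4,\qquad\ell'\leq e^{-\gamma}\chi\ell,\qquad w'\geq\frac{e^\gamma w}\chi,$$
then $f:R(\xi;\ell,w)\Rightarrow R(f_*\xi;\ell',w')$.
\end{lemma}

\begin{proof}
In the coordinates of the two rectangles, $f(\alpha,\alpha')=(\chi\alpha+b\alpha',\pm\alpha'/\chi)$ up to an error of size at most $M\ell^2$. Here $|b|\leq M$ and $1/M\leq\chi\leq M$. The second coordinate is bounded by $w/\chi+M\ell^2\leq(1+\gamma/4)w/\chi\leq w'$. On the two ends, the first coordinate has opposite signs and modulus at least $\chi\ell-Mw-M\ell^2\geq(1-\gamma/2)\chi\ell\geq\ell'$. So the image of a crossing path contains a crossing path.
\end{proof}

\begin{lemma}\label{l:segment}
There are $\gamma\in(0,1]$ and $A_0\geq1$, depending only on $\theta$ and $\lambda$, with the following property. Let $y$ be a label and $A_0\leq A,A'\leq\Lambda(j-i)$. Suppose that
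$$Z^y(i,l)\leq\gamma(A+l-i)\quad\text{and}\quad Z^y(l,j)\leq\gamma(A'+j-l)\qquad\text{for }i\leq l\leq j .$$
Then $\varphi_{i,j}:R_A(\hat y_i)\Rightarrow R_{A'}(\hat y_j)$.
\end{lemma}

\begin{proof}
Put $\lambda'=(S_j-S_i)/(j-i)$ and
$$\Delta_l=S_l-S_i-\lambda'(l-i),\qquad h_l=\min\{A+\Lambda(l-i),\ A'+\Lambda(j-l)\}.$$
Then $\Delta_i=\Delta_j=0$, $h_i=A$, $h_j=A'$ and $|h_{l+1}-h_l|\leq\Lambda$. The hypotheses give $|\lambda'-\lambda|\leq\gamma(1+\lambda)$. Estimating $\Delta_l$ and $m_l$ from both endpoints, we obtain $|\Delta_l|+m_l\leq C_\lambda\gamma h_l$ for $i\leq l<j$, where $C_\lambda$ depends only on $\lambda$. Choose $\gamma$ so that $C_\lambda\gamma\leq\theta/4$ and $\gamma(2+\lambda)\leq\theta^2\lambda$. Then $\lambda'\geq(1+\theta)\Lambda+\gamma$.

Consider the rectangles $R(\hat y_l;\ell_l,w_l)$, where
$$\ell_l=e^{-h_l+\Delta_l},\qquad w_l=e^{-(1+\theta)h_l-\Delta_l}.$$
With $\chi_l=e^{S_{l+1}-S_l}$, we have
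$$\frac{\ell_{l+1}}{\ell_l}\leq\chi_le^{\Lambda-\lambda'}\leq\chi_le^{-\gamma},\qquad\frac{w_{l+1}}{w_l}\geq\frac{e^{\lambda'-(1+\theta)\Lambda}}{\chi_l}\geq\frac{e^\gamma}{\chi_l}.$$
Also $M_l^2w_l/\ell_l\leq e^{-\theta h_l/2}$ and $M_l^2\ell_l^2/w_l\leq e^{-h_l/2}$. Both are at most $\gamma/4$ when $A_0$ is large. Apply Lemma \ref{l:step} for $l=i,\dots,j-1$.
\end{proof}

\subsection{Changing trajectories by two shears}
Let $\mathcal O_K$ be the interior, in $\mathrm{Diff}^1(\T)\times\X\times\X$, of the set of triples $(f,\xi,\xi')$ such that
$$f:R_K(\xi)\Rightarrow R_K(f_*\xi').$$
By a \emph{shear} we mean a map $x\mapsto x+b\,k^\perp\sin(k\cdot x-\phi)$ with $k\in\{k^1,k^2\}$ and $b,\phi\in\R$.

\begin{lemma}\label{l:shear}
Given $M$, the following holds for all large $K$. Let $\psi$ be a $C^2$ diffeomorphism with $\|D\psi^{\pm1}\|,\|D^2\psi\|\leq M$, and let $\xi,\xi'\in\X$. Then there are shears $g_1,g_2$ with $(g_2g_1\psi,\xi,\xi')\in\mathcal O_K$.
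\end{lemma}

\begin{proof}
Write $\xi=(x,v)$, $\xi'=(y,v')$, $\ell=e^{-K}$ and $w=\ell^{1+\theta}$. After exchanging $k^1$ and $k^2$ if necessary, $|k^1\cdot D\psi(x)v|\geq c/M$. On $\R^2$ use the coordinates
$$X(z)=k^1\cdot(z-\psi(x)),\qquad Y(z)=k^2\cdot(z-\psi(x)).$$
On the ends of $R_K(\xi)$ we have $X\circ\psi=\pm\ell\,k^1\cdot D\psi(x)v+O(M(w+\ell^2))$. So, for large $K$, there is $\kappa\in(0,1)$ such that $X\circ\psi<-\kappa$ on one end and $X\circ\psi>\kappa$ on the other. This remains true for $R_K(\tilde\xi)$ with $\tilde\xi$ near $\xi$. The $\psi$-image of any path crossing such a rectangle therefore has a subpath that joins $X=-\kappa$ to $X=\kappa$ inside $\{|X|\leq\kappa,\ |Y|\leq CM\}$.

Let $g_1(X,Y)=(X,Y+b_1\sin X)$. Choose a lift $y'$ of $g_1\psi(y)$ within distance $5$ of $\psi(x)$. Its coordinates $(X',Y')$ are bounded independently of $b_1$. Fix $b_1$ large. Then the $g_1$-image of each of our subpaths contains a path that joins $Y=Y'-w/2$ to $Y=Y'+w/2$ inside $\{|X|\leq1,\ |Y-Y'|\leq w/2\}$.

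Let $g_2(X,Y)=(X+b_2\sin(Y-Y'),Y)$. It fixes $y'$. Let $\xi''=(y',e)$, where $e$ is the direction of $(k^2)^\perp$. For large $b_2$, the $g_2$-image of each of the last paths contains a crossing of $R(\xi'';2,w/2)$. Moreover $(g_2g_1\psi)_*\xi'\to\xi''$ as $b_2\to\infty$, because the image of any fixed line under $Dg_2(y')$ tends to $e$.

There is an open neighbourhood $\mathcal N$ of $\xi''$, independent of $b_2$, with the following property: any path uniformly within $w/8$ of a crossing of $R(\xi'';2,w/2)$ contains a crossing of $R_K(\bar\xi)$ for every $\bar\xi\in\mathcal N$. Take $b_2$ so large that also $(g_2g_1\psi)_*\xi'\in\mathcal N$. The required relation then holds for all triples near $(g_2g_1\psi,\xi,\xi')$.
\end{proof}

Shear flows are exact controlled solutions of the Navier-Stokes equations. They were used as controls in \cite{BBP1}.

\begin{lemma}\label{l:control}
There is a constant $V_1$ with the following property. Given $V_0$, for each large $K$ there are $N\in\mathbb N$ and $p_0>0$ such that, whenever $V(u)\leq V_0$ and $\xi,\xi'\in\X$,
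$$\mathbb{P}_u\big((\varphi_n,\xi,\xi')\in\mathcal O_K\text{ and }V(u_n)\leq V_1\text{ for some }1\leq n\leq N\big)\geq p_0 .$$
\end{lemma}

\begin{proof}
By Lemma \ref{l:path}, we can choose $V_1$ so that $G_{n-1}<2$ implies $V(u_n)\leq V_1$.

Let $V(u)\leq V_0$. The unforced solution $\bar u$ starting from $u$ satisfies $2\nu\int_0^\infty\|\bar u_t\|_2^2\dd t\leq\|u\|_1^2$. The energy inequality in the proof of Lemma \ref{l:path} then gives $\|\bar u_t\|_s\leq C(V_0)e^{-\nu t/2}$. So its flow converges in $C^2$, as $t\to\infty$, to a diffeomorphism $\psi$. This map satisfies the bounds of Lemma \ref{l:shear}, with $M$ depending only on $V_0$. Take $K$ accordingly, and let $g_1,g_2$ be the shears for $(\psi,\xi,\xi')$.

A field $b(t)k^\perp\sin(k\cdot x-\phi)$ solves the Navier-Stokes equations with a force in the span of $e_{\pm k}$. Hence there is a smooth force on $[0,3]$, with values in the forced modes, whose solution from rest generates $g_1$ on $[0,1]$ and $g_2$ on $[1,2]$. Both the force and the solution can be taken to vanish on $[2,3]$. Now start from $u$, apply no force up to time $n-3$, and then apply this force. By continuous dependence, $\varphi_n\to g_2g_1\psi$ in $C^1$ and $G_{n-1}\to1$ as $n\to\infty$. So, for some $n$, the controlled solution satisfies
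$$(\varphi_n,\xi,\xi')\in\mathcal O_K,\qquad G_{n-1}<2 .$$

These conditions are open in $(u,\xi,\xi',z^0)\in\HH\times\X^2\times C([0,n];H^{s+1/2})$. The path $z^0$ produced by our force lies in the Cameron--Martin space of the stochastic convolution, so each of its neighbourhoods has positive probability. This gives a positive lower bound on a neighbourhood of $(u,\xi,\xi')$. Finitely many such neighbourhoods cover the compact set $\{V\leq V_0\}\times\X^2$.
\end{proof}

It is important below that $V_1$ does not depend on $K$.

\subsection{Linking two prescribed points}
Let $\gamma$ and $A_0$ be as in Lemma \ref{l:segment}.

\begin{proposition}\label{p:link}
There are $K\geq A_0$ and $c,C>0$ with the following property. Let $p,q\in\T$, and let $0\leq t<t'$ be integers. Put $T=t'-t$, $x=\varphi_t^{-1}(p)$ and $y=\varphi_{t'}^{-1}(q)$. With probability at least $1-Ce^{-cT}$, there are integers $\sigma<\tau$ in the window
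$$\mathcal W=\big[t+\tfrac{1-\theta}2T,\ t+\tfrac{1+\theta}2T\big]$$
such that
\begin{enumerate}
\item[\textup{(L1)}] $Z^x(l,\sigma)\leq\gamma(K+\sigma-l)$ for $t\leq l\leq\sigma$;
\item[\textup{(L2)}] $(\varphi_{\sigma,\tau},\hat x_\sigma,\hat y_\sigma)\in\mathcal O_K$, so that $\varphi_{\sigma,\tau}:R_K(\hat x_\sigma)\Rightarrow R_K(\hat y_\tau)$;
\item[\textup{(L3)}] $Z^y(\tau,l)\leq\gamma(K+l-\tau)$ for $\tau\leq l\leq t'$.
\end{enumerate}
\end{proposition}

On this event we say that $(t,p)$ is \emph{linked} to $(t',q)$. Condition (L1) says that $\sigma$ is a kind of hyperbolic time. The repeated attempts in Step 3 below are modelled on coupling arguments such as the one in \cite{DD}.

\begin{proof}
We may assume that $T$ is large. Let $a$ be given by Proposition \ref{p:LD} with $\eps=\gamma/4$.

\emph{Step 1: most times are regular.} Let $K_1$ be a large constant. Call $\sigma\in(t,t']$ \emph{regular} if $Z^x(l,\sigma)\leq\gamma(K_1+\sigma-l)$ for all $t\leq l<\sigma$. This is an event in $\F_\sigma$.

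Take the last irregular time $\sigma$ and an $l$ that violates the inequality. Then take the last irregular time not exceeding $l$, and continue. This covers the irregular times by disjoint intervals $I=(l,\sigma]$ with $Z^x(l,\sigma)>\gamma(K_1+|I|)$.

Fix a family of disjoint integer intervals in $(t,t']$. Condition successively from the right, using Proposition \ref{p:LD} on the intervals and \eqref{e:V} on the gaps. By Markov's inequality, all the intervals violate the bound with probability at most
$$C\prod_I\big(Ce^{-a\gamma K_1-3a\gamma|I|/4}\big).$$
Sum over all families of total length at least $\theta T/2$. The probability of having at least $\theta T/2$ irregular times is therefore at most
$$Ce^{-a\gamma\theta T/4}\prod_{I\subset(t,t']}\big(1+Ce^{-a\gamma K_1-a\gamma|I|/4}\big)\leq C\exp\big(-a\gamma\theta T/4+C'e^{-a\gamma K_1}T\big).$$
Fix $K_1$ so that this is at most $Ce^{-cT}$. At a regular time, $V(u_\sigma)\leq V_0:=\gamma(K_1+1)$, and (L1) holds for every $K\geq K_1+1$.

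\emph{Step 2: there are many arrivals.} In this step and the next, $y$ is an arbitrary \emph{deterministic} label. Define the \emph{lifetime} of a time $\tau$ by
$$\zeta(\tau)=\inf\{n\geq1:Z^y(\tau,\tau+n)>\gamma(K+n)/2\}\in\mathbb N\cup\{\infty\}.$$
On $\{V(u_\tau)\leq V_1\}$, Proposition \ref{p:LD} gives $\PP(\zeta(\tau)=n\mid\F_\tau)\leq Ce^{-a\gamma K/2-a\gamma n/4}$, with $C$ independent of $K$. Fix $K\geq\max\{A_0,K_1+1,2V_1/\gamma\}$ so large that Lemma \ref{l:control} applies and
\begin{equation}\label{e:life}
\EE\big[e^{a\gamma\zeta(\tau)/8};\ \zeta(\tau)<\infty\ \big|\ \F_\tau\big]\leq1\qquad\text{on }\{V(u_\tau)\leq V_1\}.
\end{equation}
Let $N$ and $p_0$ be given by that lemma.

A \emph{departure} is a regular time $\sigma$ with $[\sigma,\sigma+N]\subset\mathcal W$. An \emph{arrival} is a time $\tau$ with $V(u_\tau)\leq V_1$ for which (L2) holds with some departure $\sigma\in[\tau-N,\tau)$. Being an arrival is an event in $\F_\tau$.

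By Step 1, outside probability $Ce^{-cT}$ there are at least $\theta T/4$ departures. Let $\sigma_1$ be the first departure, and let $\sigma_{i+1}$ be the first departure not earlier than $\sigma_i+N$. These are stopping times. On the above event, the first $n_1=\lfloor\theta T/(4N)\rfloor$ of them are finite.

Call $i$ a success if $\sigma_i=\infty$ or $(\sigma_i,\sigma_i+N]$ contains an arrival. This event lies in $\F_{\sigma_{i+1}}$. By Lemma \ref{l:control}, its conditional probability given $\F_{\sigma_i}$ is at least $p_0$. So the number of successes with $i\leq n_1$ dominates a binomial variable with parameters $n_1$ and $p_0$. Hence there is $c_2>0$ such that, outside probability $Ce^{-cT}$, there are at least $c_2T$ arrivals.

\emph{Step 3: some arrival has infinite lifetime.} Let $\tau_1$ be the first arrival, and let $\tau_{i+1}$ be the first arrival not earlier than $\tau_i+\zeta(\tau_i)$. Put
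$$\Pi=\prod_{i:\,\tau_i<\infty}e^{a\gamma\zeta(\tau_i)/8}$$
if all these lifetimes are finite, and $\Pi=0$ otherwise. There are at most $T$ factors, and the $i$-th is $\F_{\tau_{i+1}}$-measurable. So $\EE\Pi\leq1$ by \eqref{e:life}.

If every arrival has finite lifetime, the intervals $[\tau_i,\tau_i+\zeta(\tau_i))$ cover all arrivals. If in addition there are at least $c_2T$ arrivals, then $\Pi\geq e^{a\gamma c_2T/8}$. By Markov's inequality and Step 2, uniformly in $y$,
\begin{equation}\label{e:fail}
\PP(\text{no arrival has infinite lifetime})\leq Ce^{-cT}.
\end{equation}

\emph{Step 4: the prescribed endpoint.} Let $E$ be the set of labels $y$ for which every arrival $\tau$ satisfies $\tau+\zeta(\tau)\leq t'-1$. This random set is determined by $\F_{t'-1}$, and $\EE\vol(E)\leq Ce^{-cT}$ by \eqref{e:fail}. By Lemma \ref{l:transfer} and \eqref{e:last}, outside probability $Ce^{-cT}$ we have $y=\varphi_{t'}^{-1}(q)\notin E$ and $Z^*_{t'}\leq\gamma T/8$.

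On this event, $y$ has an arrival $\tau$ with $Z^y(\tau,l)\leq\gamma(K+l-\tau)/2$ for $\tau\leq l\leq t'-1$. Since $t'-\tau\geq T/4$, the bound in (L3) holds for $l=t'$ too. The corresponding departure satisfies (L1) and (L2).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

Throughout this section, $L=\log(1/r)$.

\subsection{Construction of the full-horseshoe}

\begin{proof}[Proof of the right-hand inequality in Theorem \ref{main}\textup{(a)}]
Fix $\theta$ and the constants of Section \ref{s:rect}. Let $P$ be the set of centres of the balls. Let $T$ be an integer such that
$$A:=\tfrac12(1-\theta)\Lambda T\geq\max\{L+1,K\}.$$
For $p\in P$ and $x=\varphi_t^{-1}(p)$, put $R(t,p)=R_A(\hat x_t)$. This rectangle lies in $B(p,r)$.

Call $t\in T\Z_+$ \emph{good} if the following hold for all $p,q\in P$, with $x=\varphi_t^{-1}(p)$:
\begin{enumerate}
\item $Z^x(t,l)\leq\gamma(A+l-t)$ for all $l\geq t$;
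\item $Z^x(l,t)\leq\gamma(A+t-l)$ for all $0\leq l\leq t$;
\item $(t,p)$ is linked to $(t+nT,q)$ for all $n\geq1$.
\end{enumerate}
Sum the bounds of Corollary \ref{c:tail} over $l$, and those of Proposition \ref{p:link} over $n$. This gives
$$\PP(t\text{ is not good})\leq C|\U|^2e^{-cT}.$$

Let $t<t'$ be good and $p,q\in P$. Take $x,y,\sigma,\tau$ from the link between $(t,p)$ and $(t',q)$. Both $\sigma-t$ and $t'-\tau$ are at least $(1-\theta)T/2=A/\Lambda$. So Lemma \ref{l:segment} applies to $x$ on $[t,\sigma]$, by (1) and (L1). It also applies to $y$ on $[\tau,t']$, by (L3) and by (2) for $t'$. Together with (L2), we obtain
$$R(t,p)\Rightarrow R_K(\hat x_\sigma)\Rightarrow R_K(\hat y_\tau)\Rightarrow R(t',q).$$
Thus $\varphi_{t,t'}:R(t,p)\Rightarrow R(t',q)$.

Now take good times $t_1<\dots<t_n$ and points $p_1,\dots,p_n\in P$. Start from a path crossing $R(t_1,p_1)$ and pass to subpaths $n-1$ times. Any point of the last subpath gives a trajectory that lies in $R(t_i,p_i)$ at time $t_i$ for every $i$. Hence the good times form a hitting set.

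Choose the least $T$ as above for which $C|\U|^2e^{-cT}\leq\theta$. By \eqref{e:dens}, $\dens(\U)\geq(1-\theta)/T$. Therefore
$$\frac1{\dens(\U)}\leq\frac{2L}{(1-\theta)^3\lambda}+C_\theta\log(2|\U|).$$
It remains to take $\theta$ small in terms of $\eps$.
\end{proof}

\subsection{Fast transitions are rare}

\begin{lemma}\label{l:ball}
Let $n=j-i\geq0$ and $\Gamma=(n+2)e^{2Z^y(i,j)}$. If $4n\Gamma^3e^{\lambda n}\varrho\leq1$, then
$$\varphi_{i,j}B(y_i,\varrho)\subset B(y_j,2\Gamma e^{\lambda n}\varrho),\qquad\varphi_{i,j}^{-1}B(y_j,\varrho)\subset B(y_i,2\Gamma e^{\lambda n}\varrho).$$
\end{lemma}

\begin{proof}
Let $i\leq l\leq l'\leq j$. In the orthonormal frames given by $\hat y_l$ and $\hat y_{l'}$, the matrix $D\varphi_{l,l'}(y_l)$ is triangular. Its diagonal entries have moduli $e^{\pm(S_{l'}-S_l)}$. Its off-diagonal entry is bounded by
$$\sum_{l\leq g<l'}e^{S_{l'}-S_{g+1}}M_ge^{-(S_g-S_l)} .$$
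So this matrix and its inverse have norm at most $\Gamma e^{\lambda(l'-l)}$.

Let $d_l$ be the displacement from $y_l$ of a lifted trajectory with $|d_i|\leq\varrho$. Since $M_l\leq\Gamma$, Taylor's formula gives
$$|d_{l'}|\leq\Gamma e^{\lambda(l'-i)}\varrho+\sum_{i\leq l<l'}\Gamma^2e^{\lambda(l'-l)}|d_l|^2 .$$
Induction yields $|d_l|\leq2\Gamma e^{\lambda(l-i)}\varrho$. The same argument applies to the inverse maps.
\end{proof}

\begin{proposition}\label{p:rare}
For $0<\eps\leq\frac12$ there are $c,C>0$ with the following property. Let $L/2\leq L'\leq L$, let $x$ be an $\F_i$-measurable label, and let $q\in\T$. If $1\leq j-i\leq(1-\eps)(L+L')/\lambda$, then
$$\PP\big(\varphi_{i,j}B(x_i,e^{-L'})\cap B(q,r)\neq\emptyset\big)\leq Cr^c .$$
\end{proposition}

\begin{proof}
We may assume that $r$ is small. Choose $l\in[i,j-1]$ with
$$l-i\leq(1-\eps)L'/\lambda,\qquad j-l\leq(1-\eps)L/\lambda+1 .$$
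Let $y=\varphi_j^{-1}(q)$. By Corollary \ref{c:tail}, outside probability $Cr^c$ both $Z^x(i,l)$ and $Z^y(l,j)$ are at most $\eps L/20$. On each of these two segments, Lemma \ref{l:ball} then applies with $\Gamma\leq CLr^{-\eps/10}$ and $e^{\lambda n}\varrho\leq Cr^{\eps/2}$. It gives
$$\varphi_{i,l}B(x_i,e^{-L'})\subset B(x_l,r^{\eps/4}),\qquad\varphi_{l,j}^{-1}B(q,r)\subset B(y_l,r^{\eps/4}).$$
If these sets meet, then $y\in E:=\varphi_l^{-1}B(x_l,2r^{\eps/4})$. The set $E$ is determined by $\F_{j-1}$ and has volume at most $Cr^{\eps/2}$. Lemma \ref{l:transfer} completes the proof.
\end{proof}

\begin{proof}[Proof of the left-hand inequality in Theorem \ref{main}\textup{(a)}]
For $N>0$, let $\mathcal E_N$ be the event that $\{0,j\}$ is a hitting set for some $1\leq j\leq N$. If an element $t$ of a hitting set has a successor within distance $N$, then $\Theta^t(\omega,u)\in\mathcal E_N$. At most $n/N+1$ elements of a subset of $[0,n)$ have no such successor. By \eqref{e:dens}, $\dens(\U)\leq1/N+\PP(\mathcal E_N)$. Hence
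\begin{equation}\label{e:upper}
\frac1{\dens(\U)}\geq N-N^2\,\PP(\mathcal E_N).
\end{equation}

Let $B(q,r)$ be a smallest ball of $\U$. If $\{0,j\}$ is hitting, then $\varphi_jB(q,r)$ meets $B(q,r)$. So Proposition \ref{p:rare}, with $i=0$, $x=q$ and $L'=L$, gives
\begin{equation}\label{e:short}
\PP\big(\mathcal E_{2(1-\eps)L/\lambda}\big)\leq CLr^c .
\end{equation}
Since $L^3r^c$ is bounded, \eqref{e:upper} yields $1/\dens(\U)\geq2(1-\eps)L/\lambda-C$. Now rename $\eps$.
\end{proof}

\subsection{Slow points and dense families}
Part (b) rests on the fact that some point is always stretched much more slowly than a typical one. The reason is that $\varphi_j$ is isotopic to the identity. We use a comparison of length and area, of the kind made by Brin, Burago and Ivanov \cite{BBI}.

By Lemma \ref{l:mom}, we can fix $C_0\geq\lambda$ with $\PP(\sum_{j<n}m_j>C_0n)\leq Ce^{-cn}$. Fix an integer $H>1+8C_0/\lambda$. Outside probability $Ce^{-cn}$, we have
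\begin{equation}\label{e:tame}
\sum_{j<n}m_j\leq C_0n,\qquad\sum_{j<Hn}m_j\leq C_0Hn,\qquad\max_{j<Hn}m_j\leq\frac{\lambda n}8 .
\end{equation}
Since $M_l\geq2$, the chain rule and induction also give
\begin{equation}\label{e:D2}
\|D^2\varphi_j\|\leq\prod_{l<j}M_l^2 .
\end{equation}

\begin{lemma}\label{l:slow}
If $n$ is large and \eqref{e:tame} holds, then there are $j\in[n,Hn]$ and $z\in\T$ with $\|D\varphi_j(z)\|\leq e^{\lambda j/2}$.
\end{lemma}

\begin{proof}
Suppose not, and lift to $\R^2$. For $n\leq j\leq Hn$, let $E_j(z)$ be the direction most contracted by $D\varphi_j(z)$. This is a $C^1$ line field, and $D\varphi_j$ multiplies its vectors' lengths by at most $e^{-\lambda j/2}$. For every unit vector $v$,
$$\sin\angle(v,E_j(z))\leq e^{-\lambda j/2}|D\varphi_j(z)v| .$$
Taking $v\in E_{j+1}(z)$ gives $\sin\angle(E_{j+1},E_j)\leq M_je^{-\lambda j}\leq e^{-7\lambda j/8}$ for $n\leq j<Hn$.

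Put $\delta_0=e^{-2C_0n}$. If $|z-z'|\leq\delta_0$ and $v\in E_n(z')$ is a unit vector, then $|D\varphi_n(z)v|\leq2$ by \eqref{e:D2}. So $\sin\angle(E_n(z),E_n(z'))\leq2e^{-\lambda n/2}$.

Let $F$ be a unit $C^1$ vector field on $\R^2$ spanning $E_{Hn}$. For large $n$, the two estimates show that on every disc of radius $\delta_0$, the field $F$ stays within angle $1/10$ of its value at the centre.

Take an integral curve of $F$ of length $e^{\lambda Hn/2}$. Its image under $\varphi_{Hn}$ has length at most $1$. The lifted flow $\varphi_{Hn}$ moves each point by at most $\sum_{j<Hn}M_j\leq Hne^{\lambda n/8}$. So the curve has diameter at most $e^{\lambda n/4}$ for large $n$.

A set of this diameter contains at most $Ce^{\lambda n/2+4C_0n}$ points that are pairwise $\delta_0/100$ apart. By the choice of $H$, there are two distinct integer times at which the curve has positions within $\delta_0/100$ of each other. Consider the disc of radius $\delta_0$ about the first position. The diameter perpendicular to $F$ at the centre is a transversal, and the curve meets it at two different times. By Poincar\'e--Bendixson theory, $F$ has a zero. This is a contradiction.
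\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(b)}]
We may assume that $\eps\leq\frac12$ and that $r$ is small. Put
$$c_*=\frac1{4C_0H},\qquad n=\Big\lfloor\frac{\log(1/\delta)}{2C_0H}\Big\rfloor .$$
Then $c_*\log(1/\delta)\leq(n+1)/2$ and $Hn\leq L/(2\lambda)$. If $n\leq\eps L$, the assertion follows from (a), with $2\eps$ in place of $\eps$. So let $n>\eps L$. Then \eqref{e:tame} holds outside probability $Cr^c$.

On this event, take $j$ and $z$ from Lemma \ref{l:slow}, and a centre $p$ within distance $\delta$ of $z$. By \eqref{e:D2}, $\|D^2\varphi_j\|\leq1/\delta$. Since $r\leq\delta$, we get $\|D\varphi_j\|\leq3e^{\lambda j/2}$ on $B(p,r)$. Therefore
\begin{equation}\label{e:slow}
\varphi_jB(p,r)\subset B\big(\varphi_j(p),e^{-L_j}\big),\qquad L_j:=L-\tfrac12\lambda j-\log3\in[L/2,L].
\end{equation}

Order the centres. For each $j\in[n,Hn]$, let $x^j$ be the first centre $p$ for which the inclusion in \eqref{e:slow} holds, or the first centre if there is none. This label is $\F_j$-measurable. Fix any centre $q$. Apply Proposition \ref{p:rare} with initial time $j$, label $x^j$ and $L'=L_j$, and sum over $j$ and the final time.

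Outside probability $CL^2r^c$, we obtain some $j\in[n,Hn]$ such that $\varphi_{j'}B(x^j,r)$ misses $B(q,r)$ whenever
$$j<j'\leq j+(1-\eps)(L+L_j)/\lambda .$$
The right-hand side is at least
$$N:=\frac{2(1-\eps)L}\lambda+\frac n2-\frac{\log3}\lambda .$$
The times $1\leq j'\leq j$ are covered by \eqref{e:short}, because $j\leq L/(2\lambda)$. Hence $\PP(\mathcal E_N)\leq CL^2r^c$, and \eqref{e:upper} gives $1/\dens(\U)\geq N-C$. After renaming $\eps$, this is (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows from Theorem \ref{main}(a).

For (ii), let $\beta'=\min\{\beta,1\}/2$. Centre the balls at a square grid with $\lfloor r^{-\beta'}\rfloor^2$ points. For small $r$ they are disjoint, and Theorem \ref{main}(b) applies with $\delta=Cr^{\beta'}$. It gives
$$\limsup_{r\to0}\ \dens(\U_r)L\leq(2/\lambda+c_*\beta')^{-1}<\lambda/2 .$$

For (iii), the upper bound follows from (ii), since enlarging a family cannot increase $\dens$. For the lower bound, let $\U$ consist of the balls of radius $r/2$ centred at an $r/2$-dense set of $O(r^{-2})$ points. Every ball of radius $r$ contains a member of $\U$. So every hitting set of $\U$ is a hitting set of $\mathcal A_r$. By Theorem \ref{main}(a), $\dens(\mathcal A_r)\geq\dens(\U)\geq c/L$ for small $r$.
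\end{proof}

\end{document}
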